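\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\e}{{\rm e}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the transform formula\\ for affine Volterra processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
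We give a short proof of the exponential-affine transform formula of Abi Jaber, Larsson and Pulido, under its original hypotheses. One application of the stochastic Fubini theorem identifies the terminal value of the exponent, and the theorem follows by conditioning. The proof uses no resolvents, no variation of constants formula and no forward curves. We then show that the martingale hypothesis of the theorem holds exactly when the exponential being averaged is integrable, so that it can be verified in a few lines for the Volterra square-root and Heston models. The same method gives the representation of the transform in terms of the past trajectory.
\\[2ex]
\noindent\textbf{Keywords:} affine Volterra processes, Riccati--Volterra equations, stochastic Fubini theorem, exponential martingales.
\\[2ex]
\noindent\textbf{MSC2020 classifications:} 60H20 (primary), 60G44, 45D05, 91G20 (secondary).
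\end{abstract}

\section{Introduction}

An affine Volterra process is a solution of a stochastic convolution equation
\begin{equation}\label{SVE}
X_t=X_0+\int_0^tK(t-s)\big(b(X_s)\,ds+\sigma(X_s)\,dW_s\big)
\end{equation}
in which $b$ and $a=\sigma\sigma^\top$ are affine functions of the state. When $K$ is the identity matrix these are the affine diffusions of \citet{DFS}, while singular kernels lead to models such as the rough Heston model of \citet{ER}. The main theorem of \citet[Theorem~4.3]{ALP} computes the conditional Fourier--Laplace transform of $uX_T+(f*X)_T$ from a solution $\psi$ of a deterministic Riccati--Volterra equation. We restate it as Theorem~\ref{T:main} and give it a shorter proof.

The proof rests on one observation. The Riccati--Volterra equation has the form $\psi=\mu*K$ for a certain measure $\mu$. Integrating \eqref{SVE} against $\mu$ gives
\begin{equation}\label{key}
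uX_T+(f*X)_T=Y_0+M_T-\tfrac12\langle M\rangle_T,\qquad M_t=\int_0^t\psi(T-s)\sigma(X_s)\,dW_s,
\end{equation}
with an explicit constant $Y_0$. Conditioning \eqref{key} on $\Fcal_t$ gives the formula for the exponent, and exponentiating it gives the transform.

Earlier proofs follow the exponent as a function of the running time $t$. \citet{ALP} express $\E[X_s\mid\Fcal_t]$ through a resolvent, rewrite the Riccati--Volterra equation with the same resolvent, and then compute the initial value and the increments of the exponent separately. \citet[Theorem~2.1]{AKO} remove the resolvent from these two computations by substituting the integral equation for $\E[X_s\mid\Fcal_t]$ several times; see \citet{GO} for a matrix-valued version. Both \citet{ALP} and \citet{AKO} obtain the necessary moment bound from the resolvent theory of \citet[Chapter~9]{GLS}. A second line of work introduces a forward curve and finds the dynamics of an integral along it; see \citet{GKR}, \citet{KLP}, \citet{AJEE}, \citet{AJ} and \citet{BLP}. These arguments are the closest to ours. They contain the same Fubini cancellation, and at $t=T$ they reduce to identities of the form \eqref{key}. The simplification here is that this single instant is enough, and that it can be reached directly from \eqref{SVE}. No forward curve has to be constructed, and no equation for conditional means has to be derived.

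The transform formula is stated under the hypothesis that a complex local martingale is a true martingale. In \citet{ALP} and \citet{BLP} this is checked through a representation in terms of the past trajectory, together with sign or comparison results for $\psi$. Theorem~\ref{T:mart} shows that, for every kernel and state space, the hypothesis is equivalent to integrability of $\exp(uX_T+(f*X)_T)$. For classical affine processes, the link between exponential moments and the transform formula is studied by \citet{SV} and \citet{KM}. We have not seen the present criterion in the Volterra literature.

Section~\ref{S:conv} contains two elementary lemmas, and Section~\ref{S:main} proves the main theorem. These two sections are the whole proof, and the remaining ones are complements. Section~\ref{S:mart} gives the martingale criterion and deduces uniqueness in law. Section~\ref{S:past} reproves the representation of \citet[Theorem~4.5]{ALP} in terms of the past trajectory. Section~\ref{S:ex} treats the square-root and Heston models. As in the main theorem, $X$ and $\psi$ are taken as given; we do not revisit the existence results of \citet{ALP}.

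\subsection*{Notation}
Elements of $\C^d$ are columns and elements of $(\C^d)^*$ are rows. Transposes and quadratic variations involve no complex conjugation. We write $|\cdot|$ for the Euclidean norm of a vector or matrix, and $I$ for the identity matrix. For a measure $\mu$ and a function $g$ on $\R_+$ we put $(\mu*g)(t)=\int_{[0,t]}\mu(dr)g(t-r)$ and define $g*\mu$ likewise. A function $f$ is identified with the measure $f(r)dr$, and $\Delta_hf=f(h+\cdot)$. Processes are defined on a stochastic basis $(\Omega,\Fcal,(\Fcal_t),\P)$ with the usual conditions, carrying a $d$-dimensional Brownian motion $W$.

\section{Stochastic convolutions}\label{S:conv}

Fix $T\in(0,\infty)$ and $K\in L^2_{\rm loc}(\R_+,\R^{d\times d})$. In this section $X$ is a continuous adapted process, with $X_0\in\R^d$ deterministic, such that
\begin{equation}\label{conv}
X_t=X_0+\int_0^tK(t-s)\,dZ_s,\qquad dZ_t=\beta_t\,dt+\gamma_t\,dW_t,\qquad t\le T.
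\end{equation}
The coefficients are progressively measurable and satisfy
\begin{equation}\label{growth}
|\beta_t|^2\le g(t)(1+|X_t|^2),\qquad |\gamma_t|^2\le c\,(1+|X_t|^2)
\end{equation}
for a deterministic $g\in L^1(0,T)$ and a constant $c$.

The first lemma is the associativity of convolution, as in \citet[Lemma~2.1]{ALP}. It is an instance of the stochastic Fubini theorem of \citet[Theorem~2.2]{V}, which we use in the following form. Let $\nu$ be a finite measure, $V+N$ the canonical decomposition of a real continuous semimartingale, and $k(r,s)$ a measurable function. Then the integrals of $k$ with respect to $\nu(dr)$ and $d(V+N)_s$ over $s\in[0,t]$ can be interchanged, provided that
\begin{equation}\label{fub}
\int_0^t|k(r,s)|\,|dV_s|+\Big(\int_0^t|k(r,s)|^2\,d\langle N\rangle_s\Big)^{1/2}
\end{equation}
is almost surely $\nu$-integrable in $r$.

\begin{lemma}\label{L:fubini}
For $t\le T$ and any $(\C^d)^*$-valued measure $\mu$ of bounded variation on $[0,t]$,
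\[
\int_{[0,t]}\mu(dr)\,(X_{t-r}-X_0)=\int_0^t(\mu*K)(t-s)\,dZ_s.
\]
\end{lemma}

\begin{proof}
Insert $X_{t-r}-X_0=\int_0^t\one_{\{s<t-r\}}K(t-r-s)\,dZ_s$ and interchange the integrals, entry by entry. This is allowed because \eqref{fub} is at most $\|K\|_{L^2(0,T)}(\|\beta\|_{L^2(0,T)}+\sup_{s\le T}|\gamma_s|)$, which does not depend on $r$ and is finite by \eqref{growth} and the continuity of $X$.
\end{proof}

The second lemma is a moment bound, proved with the classical device of an exponential weight.

\begin{lemma}\label{L:moment}
One has $\sup_{t\le T}\E[|X_t|^2]\le C$ for a finite constant $C$ determined by $|X_0|$, $K$, $T$, $c$ and $\|g\|_{L^1(0,T)}$.
\end{lemma}

\begin{proof}
Let $\tau_n$ be the first time that $|X|\ge n$, and let $m_n(t)=\E[(1+|X_t|^2)\one_{\{t<\tau_n\}}]\le1+n^2$. On $\{t<\tau_n\}$ the integral in \eqref{conv} is unchanged if its integrand is multiplied by $\one_{\{s<\tau_n\}}$. The Cauchy--Schwarz inequality and the It\^o isometry therefore give
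\[
m_n(t)\le C_0+C_0\int_0^t|K(t-s)|^2m_n(s)\,ds,\qquad C_0=1+3\big(|X_0|^2+\|g\|_{L^1(0,T)}+c\big).
\]
Choose $\lambda\ge0$ with $C_0\int_0^T\e^{-\lambda s}|K(s)|^2ds\le\frac12$. The finite number $m_n^*=\sup_{t\le T}\e^{-\lambda t}m_n(t)$ then satisfies $m_n^*\le C_0+\frac12m_n^*$. Hence $m_n\le2C_0\e^{\lambda T}$ on $[0,T]$, and we let $n\to\infty$.
\end{proof}

\section{The transform formula}\label{S:main}

Let
\[
a(x)=A^0+x_1A^1+\cdots+x_dA^d,\qquad b(x)=b^0+Bx,
\]
with symmetric $A^i\in\R^{d\times d}$, $b^0\in\R^d$ and $B\in\R^{d\times d}$. For $v\in(\C^d)^*$ put $A(v)=(vA^1v^\top,\ldots,vA^dv^\top)$. Let $E\subseteq\R^d$, and let $\sigma\colon\R^d\to\R^{d\times d}$ be continuous with $\sigma\sigma^\top=a$ on $E$. Following \citet[Definition~4.1]{ALP}, an \emph{affine Volterra process} is a continuous adapted $E$-valued solution of \eqref{SVE} with deterministic $X_0$, where $K$ is any kernel in $L^2_{\rm loc}(\R_+,\R^{d\times d})$. Since $|\sigma|^2=\tr a$ on $E$, there is a constant $c$ with
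\begin{equation}\label{LG}
|b(x)|^2+|a(x)|^2+|\sigma(x)|^2\le c\,(1+|x|^2),\qquad x\in E.
\end{equation}
Thus Section~\ref{S:conv} applies with $dZ=b(X)\,dt+\sigma(X)\,dW$.

\begin{theorem}[\citealp{ALP}, Theorem~4.3]\label{T:main}
Consider an affine Volterra process $X$, a horizon $T<\infty$, and data $u\in(\C^d)^*$ and $f\in L^1([0,T],(\C^d)^*)$. Suppose that $\psi\in L^2([0,T],(\C^d)^*)$ satisfies
\begin{equation}\label{Ric}
\psi=uK+\big(f+\psi B+\tfrac12A(\psi)\big)*K.
\end{equation}
For $t\le T$ set
\begin{align}
Y_t&=Y_0+\int_0^t\psi(T-s)\sigma(X_s)\,dW_s-\frac12\int_0^t\psi(T-s)a(X_s)\psi(T-s)^\top ds,\label{Yt}\\
Y_0&=uX_0+\int_0^T\Big(f(s)X_0+\psi(s)b(X_0)+\frac12\psi(s)a(X_0)\psi(s)^\top\Big)ds.\label{Y0}
\end{align}
Then, for every $t\le T$,
\begin{equation}\label{Ycond}
Y_t=\E[uX_T+(f*X)_T\mid\Fcal_t]+\frac12\int_t^T\psi(T-s)\,a(\E[X_s\mid\Fcal_t])\,\psi(T-s)^\top ds.
\end{equation}
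Moreover, $\e^Y$ is a local martingale on $[0,T]$. Whenever it is a martingale,
\begin{equation}\label{transform}
\E\big[\exp\big(uX_T+(f*X)_T\big)\mid\Fcal_t\big]=\e^{Y_t},\qquad t\le T.
\end{equation}
\end{theorem}

\begin{proof}
Let $M$ be the stochastic integral in \eqref{Yt}, so that $Y=Y_0+M-\frac12\langle M\rangle$. Put $F=f+\psi B+\frac12A(\psi)$, which is integrable. Equation \eqref{Ric} says that $\psi=\mu*K$ for $\mu=u\delta_0+F(r)dr$, so Lemma~\ref{L:fubini} gives
\begin{equation}\label{dual}
u(X_T-X_0)+\int_0^TF(T-s)(X_s-X_0)\,ds=\int_0^T\psi(T-s)b(X_s)\,ds+M_T.
\end{equation}
Now $F(r)$ is the slope of the affine function $x\mapsto f(r)x+\psi(r)b(x)+\frac12\psi(r)a(x)\psi(r)^\top$. Hence $F(T-s)(X_s-X_0)$ is the difference of the values of this function at $X_s$ and $X_0$, with $r=T-s$. By \eqref{Y0}, the left side of \eqref{dual} therefore equals
\[
uX_T+(f*X)_T+\int_0^T\psi(T-s)b(X_s)\,ds+\tfrac12\langle M\rangle_T-Y_0.
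\]
The integrals involving $b$ cancel, and we are left with
\begin{equation}\label{terminal}
Y_T=uX_T+(f*X)_T.
\end{equation}

By Lemma~\ref{L:moment} and \eqref{LG}, $\E\int_0^T|\psi(T-s)|^2(|\sigma(X_s)|^2+|a(X_s)|)\,ds$ is finite. So $M$ is a martingale, and conditioning $Y_T-Y_t$ on $\Fcal_t$ yields
\[
\E[Y_T\mid\Fcal_t]-Y_t=-\frac12\int_t^T\psi(T-s)\,\E[a(X_s)\mid\Fcal_t]\,\psi(T-s)^\top ds.
\]
By \eqref{terminal}, and because $a$ is affine, this is \eqref{Ycond}. Finally, It\^o's formula gives $d\e^Y=\e^YdM$, so $\e^Y$ is a local martingale. If it is a martingale, then \eqref{transform} follows from \eqref{terminal}.
\end{proof}

\section{The martingale property}\label{S:mart}

The left side of \eqref{transform} requires the exponential to be integrable. Nothing more is needed.

\begin{theorem}\label{T:mart}
In the setting of Theorem~\ref{T:main}, $\e^Y$ is a martingale if and only if
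\begin{equation}\label{int}
\E\big[\exp\big(\re(uX_T+(f*X)_T)\big)\big]<\infty.
\end{equation}
If $\psi$ is real-valued, both properties hold automatically.
\end{theorem}

We first treat real exponentials. The change of measure below is the one used for the Heston model in \citet[Lemma~7.3]{ALP}; see also \citet[Section~6]{AJ} and, for more general volatility models, \citet{GJJ}. We replace the H\"older estimate of \citet{ALP} by a standard entropy bound, used for instance in \citet[Appendix~B]{EL}. As a result no regularity of $K$ is needed.

\begin{lemma}\label{L:real}
Let $X$ be an affine Volterra process, $\eta\in L^2([0,T],(\R^d)^*)$, and $N_t=\int_0^t\eta(s)\sigma(X_s)\,dW_s$. Then $D=\exp(N-\frac12\langle N\rangle)$ is a martingale on $[0,T]$.
\end{lemma}

\begin{proof}
Let $\tau_n=\inf\{t\colon|X_t|\ge n\}\wedge T$. Since $\langle N\rangle_{\tau_n}$ is bounded, $d\Q_n=D_{\tau_n}d\P$ defines a probability measure. By Girsanov's theorem, $W^n=W-\int_0^{\cdot\wedge\tau_n}\sigma(X_s)^\top\eta(s)^\top ds$ is a $\Q_n$-Brownian motion. With respect to $W^n$, the process $X$ satisfies \eqref{conv} with
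\[
\beta_s=b(X_s)+\one_{\{s\le\tau_n\}}a(X_s)\eta(s)^\top,\qquad\gamma_s=\sigma(X_s),
\]
and \eqref{growth} holds with $g=2c(1+|\eta|^2)$. Lemma~\ref{L:moment} gives $\E_{\Q_n}[|X_s|^2]\le C$ for all $n$ and $s\le T$. As $\log D_{\tau_n}=\int_0^{\tau_n}\eta(s)\sigma(X_s)\,dW^n_s+\frac12\langle N\rangle_{\tau_n}$, we obtain
\[
\E[D_{\tau_n}\log D_{\tau_n}]=\tfrac12\E_{\Q_n}[\langle N\rangle_{\tau_n}]\le\tfrac12c\,(1+C)\|\eta\|_{L^2(0,T)}^2.
\]
Hence $(D_{\tau_n})$ is uniformly integrable and $\E[D_T]=\lim_n\E[D_{\tau_n}]=1$. The nonnegative local martingale $D$ is therefore a martingale.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:mart}]
By \eqref{terminal}, condition \eqref{int} says that $\e^{Y_T}$ is integrable, so it is necessary. For the converse, write $M=N+{\rm i}N'$ with $N$ and $N'$ real. Then $\re\langle M\rangle=\langle N\rangle-\langle N'\rangle$, so
\[
|\e^{Y_t}|=|\e^{Y_0}|\,D_t\,\e^{\langle N'\rangle_t/2},\qquad D=\exp(N-\tfrac12\langle N\rangle).
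\]
Here $D$ is a martingale by Lemma~\ref{L:real}, and $\langle N'\rangle$ is nondecreasing. For every stopping time $\tau\le T$ it follows that
\[
|\e^{Y_\tau}|=\E\big[|\e^{Y_0}|\,D_T\,\e^{\langle N'\rangle_\tau/2}\mid\Fcal_\tau\big]\le\E\big[|\e^{Y_T}|\mid\Fcal_\tau\big].
\]
Under \eqref{int} the variables $\e^{Y_\tau}$ are thus uniformly integrable, and the local martingale $\e^Y$ is a martingale. If $\psi$ is real, then $\e^Y=\e^{Y_0}D$.
\end{proof}

\begin{example}
For complex $\psi$, condition \eqref{int} can fail. Take $d=1$, $K\equiv1$, $b=0$, $a(x)=2x$, $X_0>0$ and $f=0$, so that $\psi(t)=u/(1-ut)$. For real $u<1/T$ the theorem gives $\E[\e^{uX_T}]=\e^{\psi(T)X_0}$, which tends to infinity as $u\uparrow1/T$. For non-real $u$ with $\re u\ge1/T$, the solution $\psi$ exists on $[0,T]$ but \eqref{int} does not hold.
\end{example}

Uniqueness in law now follows on every state space, without solving \eqref{Ric} for large data. For a related result, conditional on moment determinacy, see \citet[Theorem~3.12]{ACPPS}.

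\begin{corollary}\label{C:unique}
The law of an affine Volterra process is determined by $K$, $a$, $b$ and $X_0$.
\end{corollary}

\begin{proof}
Fix $T$ and a continuous $f\colon[0,T]\to(\R^d)^*$. Give $L^2([0,T],(\R^d)^*)$ the norm $\|\psi\|=\|\e^{-\lambda\cdot}\psi\|_{L^2}$. For large $\lambda$, Young's inequality gives a constant $C$ such that
\[
\|(\psi B)*K\|\le\tfrac14\|\psi\|,\qquad\|(A(\psi)-A(\tilde\psi))*K\|\le C(\|\psi\|+\|\tilde\psi\|)\|\psi-\tilde\psi\|.
\]
So $\psi\mapsto(\varepsilon f+\psi B+\frac12A(\psi))*K$ is $\frac12$-Lipschitz on a small closed ball around zero, and it maps that ball into itself for all real $\varepsilon$ near zero. Apply Theorems~\ref{T:main} and~\ref{T:mart} to the fixed point. They show that $\E[\exp(\varepsilon(f*X)_T)]$ is finite and determined by $K,a,b,X_0$ for these $\varepsilon$. This determines the law of $(f*X)_T$. Every finite linear combination of coordinates of $X$ on $[0,T]$ is a pathwise limit of such variables, and the claim follows.
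\end{proof}

\section{Dependence on the past trajectory}\label{S:past}

A second application of Lemma~\ref{L:fubini} writes $Y_t$ as an affine function of $\{X_s,\,s\le t\}$. The inversion used below comes from \citet[Lemma~2.6]{ALP}. As in \citet{AKO}, we work with $\psi$ directly rather than through conditional means.

The statement involves two resolvents. A resolvent of the first kind of $K$ is a matrix-valued measure $L$ of locally bounded variation with $K*L=L*K\equiv I$. We also let $R_B\in L^1_{\rm loc}$ be the solution of $R_B*(KB)=(KB)*R_B=KB+R_B$, which exists and is unique by \citet[Theorem~2.3.1]{GLS}, and we put $E_B=K-R_B*K$. For a right-continuous function $G$ of bounded variation, $dG$ is the associated measure, with no mass at zero.

\begin{theorem}[\citealp{ALP}, Theorem~4.5]\label{T:past}
Let $X$ be an affine Volterra process whose kernel is continuous on $(0,\infty)$ and has a resolvent of the first kind $L$. Suppose that, for every $T$, the functions $P_r=\Delta_rK*L$, $r\le T$, have uniformly bounded variation on $[0,T]$. Let $t\le T$ and $h=T-t$.
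\begin{enumerate}
\item[(i)] In the setting of Theorem~\ref{T:main}, $\pi_h=\Delta_h\psi*L-\Delta_h(\psi*L)$ is right-continuous and of bounded variation on $[0,t]$, and
\begin{equation}\label{past}
Y_t=\phi(h)+(\Delta_hf*X)_t+(\Delta_h\psi*L)(0)X_t-\pi_h(t)X_0+(d\pi_h*X)_t,
\end{equation}
where $\phi(h)=\int_0^h(\psi(s)b^0+\frac12\psi(s)A^0\psi(s)^\top)\,ds$.
\item[(ii)] The function $\Pi_h=\Delta_hE_B*L-\Delta_h(E_B*L)$ is right-continuous and of locally bounded variation on $\R_+$, and
\[
\E[X_T\mid\Fcal_t]=\int_0^hE_B(s)b^0\,ds+(\Delta_hE_B*L)(0)X_t-\Pi_h(t)X_0+(d\Pi_h*X)_t.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i): Let $F=f+\psi B+\frac12A(\psi)$ and $\chi=u+\int_0^\cdot F(r)\,dr$. Convolving \eqref{Ric} with $L$ gives $\psi*L=\chi$. Shifting \eqref{Ric} by $h$ before convolving shows that $G=\Delta_h\psi*L$ has the version
\[
G(s)=uP_h(s)+\int_0^hF(h-r)P_r(s)\,dr+\int_0^sF(h+r)\,dr,\qquad s\le t.
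\]
Each $P_r$ is right-continuous, because $P_0=I$ and $\Delta_rK$ is continuous on $\R_+$ for $r>0$. The $P_r$, $r\le T$, are bounded in variation and in $L^1(0,T)$, hence uniformly bounded on $[0,T]$. It follows that $G$ has bounded variation and, by dominated convergence, is right-continuous. The same is then true of $\pi_h=G-\Delta_h\chi$.

Let $\mu=G(0)\delta_0+dG$. Then $1*\mu*K=G*K=1*\Delta_h\psi$, so $\mu*K=\Delta_h\psi$ almost everywhere. Lemma~\ref{L:fubini} gives
\[
\int_0^t\psi(T-s)\,dZ_s=G(0)X_t+(dG*X)_t-G(t)X_0.
\]
On the other hand, $Y_0=\phi(T)+\chi(T)X_0$ and $\psi b(x)+\frac12\psi a(x)\psi^\top=\phi'+(F-f)x$, so \eqref{Yt} reads
\[
Y_t=\phi(h)+\chi(T)X_0+\int_0^t\psi(T-s)\,dZ_s+(\Delta_h(f-F)*X)_t.
\]
Since $\pi_h(t)=G(t)-\chi(T)$ and $d\pi_h=dG-\Delta_hF\,ds$, the last two displays give \eqref{past}.

(ii): We have $E_BB=-R_B$, so $E_B=K+(E_BB)*K$. Thus $\psi=uE_B\in L^2_{\rm loc}$ solves \eqref{Ric} with $f=0$ and the quadratic term deleted. The derivations of \eqref{terminal} and \eqref{past} are unchanged if all terms quadratic in $\psi$ are deleted from $F$, $Y$ and $\phi$. Then $Y=Y_0+M$ is a martingale with terminal value $uX_T$, and \eqref{past} is the asserted formula multiplied by $u$. As $u$ and $T$ are arbitrary, (ii) follows.
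\end{proof}

\section{The Volterra square-root and Heston models}\label{S:ex}

Theorem~\ref{T:mart} gives the transform formulas in \citet[Theorems~6.1 and~7.1]{ALP} as soon as $X$ and $\psi$ exist. It needs neither Theorem~\ref{T:past} nor any further assumption on the kernel. Uniqueness in law in both models is covered by Corollary~\ref{C:unique}.

For the square-root process one has $E=\R^d_+$, and all components of $\re u$ and $\re f$ are nonpositive. The expectation in \eqref{int} is then at most one, so \eqref{transform} holds.

In the Heston model $X=(\log S,V)$ takes values in $\R\times\R_+$ and satisfies
\[
d\log S_t=-\tfrac12V_t\,dt+\sqrt{V_t}\,dW^S_t,\qquad V_t=V_0+\int_0^tK_V(t-s)\big(\kappa(\theta-V_s)\,ds+\xi\sqrt{V_s}\,dW^V_s\big),
\]
where $W^S$ and $W^V$ are Brownian motions with constant correlation. This is an affine Volterra process with kernel $\diag(1,K_V)$, and the first component of \eqref{Ric} is $\psi_1=u_1+1*f_1$.

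\begin{corollary}
In the Heston model $S$ is a martingale. If $\psi$ solves \eqref{Ric} with $\re\psi_1\in[0,1]$, $\re u_2\le0$ and $\re f_2\le0$, then \eqref{transform} holds.
\end{corollary}

\begin{proof}
The first claim is Lemma~\ref{L:real} with $\eta=(1,0)$. For the second, let $p(s)=\re\psi_1(T-s)$ and $N_t=\int_0^tp(s)\sqrt{V_s}\,dW^S_s$. We discard the nonpositive terms involving $V$, integrate by parts as in \citet[Section~7]{ALP}, and use $p\ge p^2$:
\[
\re\big(uX_T+(f*X)_T\big)\le p(0)\log S_0+\int_0^Tp(s)\,d\log S_s\le p(0)\log S_0+N_T-\tfrac12\langle N\rangle_T.
\]
The expectation in \eqref{int} is therefore at most $S_0^{p(0)}$, and Theorem~\ref{T:mart} applies.
\end{proof}

\end{document}
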